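\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\newcommand{\cO}{{\mathcal O}}
\newcommand{\cC}{{\mathcal C}}
\newcommand{\PP}{{\mathbb P}}
\DeclareMathOperator{\rk}{rank}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Gr}{Gr}

\begin{document}

\baselineskip=15pt

\title[Coverings with no relatively Ulrich bundle]{Coverings of curves
with no relatively Ulrich bundle}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Let $f: X\to Y$ be a covering of degree $d$ between smooth projective curves
over an algebraically closed field. A vector bundle on $X$ is relatively Ulrich
if its direct image is trivial. We give an obstruction to the existence of such
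a bundle in terms of the Harder--Narasimhan filtrations of vector bundles on
$Y$. As an application, we decide existence for all curves in ruled surfaces
whose Tschirnhausen bundle has slope less than $d/6$. We also show that every
curve of positive genus has cyclic coverings with arbitrarily positive
Tschirnhausen bundle and no relatively Ulrich bundle of any rank.
\end{abstract}

\maketitle

\section{Introduction}

Every covering of the projective line carries a line bundle whose direct image
is trivial. For coverings of projective spaces, the bundles with trivial direct
image are the Ulrich bundles studied by Eisenbud and Schreyer \cite{ES}. Biswas
and Pine asked which finite morphisms to other varieties carry such a bundle
\cite[Question 1.1]{BPi}. We address here the question of whether it is enough
for the morphism to be sufficiently positive.

Let $Y$ be an irreducible smooth projective curve of genus $g$ over an
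algebraically closed field $k$ of any characteristic. By a covering we mean a
nonconstant morphism
$$
f\,:\, X\,\longrightarrow\, Y
$$
from an irreducible smooth projective curve. Its degree will be denoted by $d$,
and its Tschirnhausen bundle $((f_*\cO_X)/\cO_Y)^*$ by $T_f$. As in \cite{BPi},
a nonzero vector bundle $V$ on $X$ is called \textit{relatively Ulrich} if
$f_*V$ is trivial.

In characteristic zero, Biswas and Pine answered their question for a class of
abelian coverings which they call admissible \cite[Theorem 1.4]{BPi}. The basic
case is the covering obtained by taking the $d$--th root of a section of
$M^{\otimes d}$, where $M$ is a line bundle. A relatively Ulrich bundle then
exists if and only if this section comes from $H^0(Y,M)^{\otimes d}$. They also
showed that a nontrivial \'etale covering has no such bundle. In all their
negative examples, $T_f$ has too few sections. Their condition holds
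automatically once $\deg M\geq 2g+1$. One may therefore expect a relatively
Ulrich bundle to exist whenever $T_f$ is sufficiently positive. We prove that
this fails on every curve of positive genus.

Let $E$ be a vector bundle of rank $n$ on $Y$, and let $s\in[1,n-1]$. List the
slopes of the Harder--Narasimhan filtration of $E$, each repeated as many times
as the rank of the corresponding successive quotient. Let $\theta_{E,s}$ be the
sum of the $s$ smallest numbers in this list. In characteristic zero,
$\theta_{E,s}$ determines the nef cone of the Grassmann bundle $\Gr_s(E)$. It is
the infimum of $\deg(Q)/d$, where $f$ runs over all coverings and $Q$ over all
rank $s$ quotients of $f^*E$ \cite{PS}, \cite{BPa}. The following theorem says
that coverings with a relatively Ulrich bundle cannot approach this infimum
unless it is already attained on $Y$.

\begin{theorem}\label{thmA}
Assume that $f$ admits a relatively Ulrich bundle, and that $f^*E$ has a
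quotient $Q$ of rank $s$ with
$$
\frac{\deg Q}{d}\,<\,\theta_{E,s}+\frac{1}{n^3-n}\, .
$$
Then $E$ has a quotient bundle of rank $s$ and degree $\theta_{E,s}$.
\end{theorem}

(This is Theorem \ref{thm-gap} below.) The bound depends neither on the covering
nor on the rank of the relatively Ulrich bundle.

As an application, we answer the question of Biswas and Pine for curves in ruled
surfaces in the following range (see Theorem \ref{thm-ruled}).

\begin{theorem}\label{thmB}
Let $E$ be any vector bundle of rank two on $Y$, and let $X\subset\PP(E)$ be an
irreducible smooth curve of degree $d\geq 2$ over $Y$ with $\mu(T_f)<d/6$. Then
$f$ admits a relatively Ulrich bundle if and only if $E\cong L\oplus L$ for some
line bundle $L$.
\end{theorem}

For $g\geq 1$, let $c(Y)$ be the largest value of $h^0(Y,A)$, where $A$ is a
line bundle of degree $g-1$. We have $c(Y)\geq\lfloor\sqrt g\rfloor$ by
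\cite{KL}, and $c(Y)=\lfloor (g+1)/2\rfloor$ if $Y$ is hyperelliptic.

\begin{theorem}\label{thmC}
Assume that $g\geq 1$. Take integers $b\geq 2g+1$ and $d>b/c(Y)$, with $d$
invertible in $k$. Then there is a cyclic Galois covering $f$ of degree $d$ which
admits no relatively Ulrich bundle, and for which $T_f$ is a direct sum of line
bundles of degree $b$.
\end{theorem}

This is proved in Section \ref{sec-ex}. For these coverings all the
multiplication maps
$$
H^0(Y,T_f)^{\otimes j}\,\longrightarrow\, H^0(Y,T_f^{\otimes j})\, ,\qquad
j\geq 1\, ,
$$
are surjective. So the criterion of \cite{BPi} does not extend beyond admissible
coverings, even when the Galois group is cyclic. In the same section we give
examples in which $T_f$ is stable, and examples over every smooth projective
variety that has a nontrivial torsion line bundle.

We do not obtain a criterion that applies to all coverings. In that generality
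the question of Biswas and Pine remains open.

\section{Preliminaries}

The degree of a coherent sheaf $G$ on $Y$ is $\chi(G)-(1-g)\rk G$. The slope of
a nonzero vector bundle $E$ is $\mu(E)=\deg E/\rk E$. We write $\hom(G,G')$ for
the dimension of $\Hom(G,G')$.

Fix a rational number $\mu$. The semistable vector bundles of slope $\mu$ on
$Y$, together with the zero bundle, form an abelian category \cite{Se}. More
precisely, the kernel, image and cokernel of any homomorphism between two of
them again belong to this category. In particular, these sheaves are locally
free, so their formation commutes with taking the fiber at a point.

Let $V$ be a relatively Ulrich bundle of rank $r$ for a covering $f$. We will
always use the notation
$$
H\,:=\,H^0(X,V)\, ,\qquad N\,:=\,\dim H\,=\,rd\, .
$$
The evaluation map $H\otimes\cO_Y\to f_*V$ is an isomorphism. Hence the
projection formula gives
\begin{equation}\label{e-proj}
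f_*(V\otimes f^*E)\,=\,H\otimes E
\end{equation}
for every vector bundle $E$ on $Y$.

\begin{lemma}\label{lem-deg}
The functor $Q\mapsto f_*(V\otimes Q)$ on coherent sheaves is exact, and
$$
\rk f_*(V\otimes Q)\,=\,N\cdot\rk Q\, ,\qquad
\deg f_*(V\otimes Q)\,=\,r\cdot\deg Q\, .
$$
\end{lemma}

\begin{proof}
Exactness and the first formula hold because $V$ is locally free and $f$ is
finite. By Riemann--Roch,
$$
\chi(V\otimes Q)\,=\,\chi(V)\rk Q+r\deg Q\, .
$$
Since $\chi(V)=N(1-g)$, the second formula follows.
\end{proof}

For a vector bundle $E$ of rank two, let $\varphi:\PP(E)\to Y$ be the bundle of
one-dimensional quotients of its fibers, with tautological line bundle $\cO(1)$.
Let $X$ be a member of the linear system $|\cO(d)\otimes\varphi^*B|$ which is
finite over $Y$, where $d\geq 2$ and $B$ is a line bundle. For the projection
$f:X\to Y$ we have $(f_*\cO_X)/\cO_Y=R^1\varphi_*\cO(-X)$. So relative duality
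gives
\begin{equation}\label{e-T}
T_f\,=\,\Sym^{d-2}(E)\otimes\det E\otimes B
\end{equation}
(see \cite[Section 2]{BKP}). This formula is valid over a base of any dimension.
When the base is a curve, it implies that
\begin{equation}\label{e-mu}
\mu(T_f)\,=\,d\cdot\mu(E)+\deg B\,=\,\deg(\cO(1)|_X)-d\cdot\mu(E)\, .
\end{equation}

\section{Quotients of small degree}

We first treat semistable bundles. Let $E$ be a semistable vector bundle on $Y$
of rank $n\geq 2$ and slope $\mu$. Let $\cC$ be the abelian category of
semistable bundles of slope $\mu$. For a coherent sheaf $G$ on $Y$, define
$$
\varepsilon(G)\,:=\,\deg G-\mu\cdot\rk G\,\in\,\tfrac1n{\mathbb Z}\, ,\qquad
\lambda(G)\,:=\,\rk G+(n^3-n)\,\varepsilon(G)\, .
$$
Both functions are additive in short exact sequences. If $G$ is a quotient of a
member of $\cC$, then $\varepsilon(G)\geq 0$, and equality holds only if
$G\in\cC$.

Fix a point $y\in Y$. The construction in the next lemma is a standard one from
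the theory of Tannakian categories; compare \cite[Section 2]{DM}.

\begin{lemma}\label{lem-P}
There is a bundle $P\in\cC$ of rank at most $n^2$ such that $\hom(P,E)=n$, and
$\hom(P,W)\leq\rk W$ for all $W\in\cC$.
\end{lemma}

\begin{proof}
Regard a basis of $E_y$ as a vector $p$ in the fiber of $E^{\oplus n}$ over $y$.
Among the subbundles of $E^{\oplus n}$ which lie in $\cC$ and contain $p$, let
$P$ be one of smallest rank. Take $W\in\cC$ and a homomorphism $h:P\to W$ with
$h(p)=0$. The kernel of $h$ is a subbundle which lies in $\cC$ and contains $p$,
so $h=0$. Thus evaluation at $p$ embeds $\Hom(P,W)$ in $W_y$. For $W=E$ this map
is also surjective, because the $n$ projections send $p$ to a basis of $E_y$.
\end{proof}

For a coherent sheaf $G$, let $G^P\subset G$ be the image of the evaluation map
$$
\Hom(P,G)\otimes P\,\longrightarrow\, G\, .
$$
It is a quotient of a member of $\cC$, and $\Hom(P,G^P)=\Hom(P,G)$.

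\begin{lemma}\label{lem-hom}
If $G$ is a quotient of a member of $\cC$, then $\hom(P,G)\leq\lambda(G)$.
\end{lemma}

\begin{proof}
We use induction on $\hom(P,G)$. There is nothing to prove if this number is
zero. Since $\lambda(G/G^P)\geq 0$, we may replace $G$ by $G^P$. So assume that
$G=G^P\neq 0$. Then $\hom(P,G_1)<\hom(P,G)$ for every proper subsheaf
$G_1\subset G$.

It suffices to find a proper subsheaf $G_1$ such that
\begin{equation}\label{e-step}
\hom(P,G/G_1)\,\leq\,\lambda(G/G_1^P)\, .
\end{equation}
Indeed, the induction hypothesis for $G_1^P$ then gives
$$
\hom(P,G)\,\leq\,\hom(P,G_1^P)+\hom(P,G/G_1)\,\leq\,
\lambda(G_1^P)+\lambda(G/G_1^P)\,=\,\lambda(G)\, .
$$

First assume that $G$ has a nonzero quotient $G/G_1$ which lies in $\cC$. By
Lemma \ref{lem-P},
$$
\hom(P,G/G_1)\,\leq\,\rk(G/G_1)\,\leq\,\rk(G/G_1^P)\,\leq\,\lambda(G/G_1^P)\, .
$$

Now assume that $G$ has no such quotient. Choose $G_1$ so that $G/G_1$ has
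length one. Then $\hom(P,G/G_1)=\rk P\leq n^2$. The sheaf $G':=G/G_1^P$ is a
nonzero quotient of $G$, so it does not lie in $\cC$. Hence
$\varepsilon(G')\geq 1/n$. If $G'$ has positive rank, then
$$
\lambda(G')\,\geq\, 1+(n^2-1)\,=\,n^2\, .
$$
If $G'$ is a torsion sheaf, then $\varepsilon(G')\geq 1$, and so
$\lambda(G')\geq n^3-n\geq n^2$. Therefore \eqref{e-step} holds in all cases.
\end{proof}

\begin{proposition}\label{prop-ss}
Assume that $f$ admits a relatively Ulrich bundle. Let $Q$ be a coherent quotient
of $f^*E$ of rank $s$, and set
$$
e\,:=\,\frac{\deg Q}{d}-s\mu\, .
$$
Then $e\geq 0$. If $e<1/(n^3-n)$, then $E$ has a subbundle of rank $n-s$ which
lies in $\cC$.
\end{proposition}

\begin{proof}
Let $V$ be a relatively Ulrich bundle. By \eqref{e-proj} and Lemma
\ref{lem-deg}, the sheaf $G:=f_*(V\otimes Q)$ is a quotient of $H\otimes E$, and
\begin{equation}\label{e-G}
\rk G\,=\,sN\, ,\qquad \varepsilon(G)\,=\,r\deg Q-\mu sN\,=\,eN\, .
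\end{equation}
Hence $e\geq 0$. We note that this part of the argument is also valid for $n=1$.

Assume that $e<1/(n^3-n)$. Dividing $Q$ by its torsion does not increase $e$, so
we may assume that $Q$ is locally free. Let $K\subset f^*E$ be the kernel of the
projection to $Q$. We have an exact sequence of vector bundles
$$
0\,\longrightarrow\, W:=f_*(V\otimes K)\,\longrightarrow\, H\otimes E
\,\longrightarrow\, G\,\longrightarrow\, 0\, .
$$
From Lemma \ref{lem-P}, Lemma \ref{lem-hom} and \eqref{e-G},
$$
\hom(P,W)\,\geq\, nN-\lambda(G)\,>\,(n-s-1)N\, .
$$
The subsheaf $W':=W^P$ is the image of a homomorphism from a direct sum of copies
of $P$ to $H\otimes E$. So it is a subbundle of $H\otimes E$ which lies in
$\cC$. Applying Lemma \ref{lem-P} once more, we get
\begin{equation}\label{e-W}
\rk W'\,\geq\,\hom(P,W')\,=\,\hom(P,W)\,>\,(n-s-1)N\, .
\end{equation}

We will obtain the required subbundle of $E$ from $W'$. Let $Z$ be the
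scheme-theoretic fiber of $f$ over $y$, and let $R$ be its coordinate ring.
Restriction of sections identifies $H$ with $(f_*V)_y=H^0(Z,V|_Z)$. This makes
$H$ an $R$--module of length $N$. Choose a composition series of $R$--modules
$$
0\,=\,H_0\,\subset\, H_1\,\subset\,\cdots\,\subset\, H_N\,=\,H\, .
$$
Under the identification $H\otimes_k E_y=H\otimes_R(f^*E)|_Z$, the subspace $W_y$
is $H\otimes_R K|_Z$. Since $K|_Z$ is a direct summand of $(f^*E)|_Z$, we have
$$
W_y\cap(H_j\otimes_k E_y)\,=\,H_j\otimes_R K|_Z\, .
$$
This space has dimension $j(n-s)$. Therefore its image in
$(H_j/H_{j-1})\otimes_k E_y$ has dimension $n-s$.

Now regard the $H_j$ simply as vector subspaces of $H$. Let $W'_j$ be the kernel
of the projection $W'\to (H/H_j)\otimes E$, and let
$$
S_j\,\subset\,(H_j/H_{j-1})\otimes E\,\cong\, E
$$
be the image of $W'_j$. Both $W'_j$ and $S_j$ lie in $\cC$. The fiber $(S_j)_y$ is
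the image of $W'_y\cap(H_j\otimes_k E_y)$. As $W'_y\subset W_y$, it follows that
$\rk S_j\leq n-s$ for all $j$. On the other hand, $S_j\cong W'_j/W'_{j-1}$, so
the ranks of $S_1,\dots,S_N$ add up to $\rk W'$. In view of \eqref{e-W}, one of
the $S_j$ has rank $n-s$.
\end{proof}

We now drop the assumption of semistability.

\begin{theorem}\label{thm-gap}
Let $E$ be any vector bundle of rank $n$ on $Y$, and let $s\in[1,n-1]$. Assume
that $f$ admits a relatively Ulrich bundle, and that $f^*E$ has a quotient $Q$ of
rank $s$ with
$$
\frac{\deg Q}{d}\,<\,\theta_{E,s}+\frac{1}{n^3-n}\, .
$$
Then $E$ has a quotient bundle of rank $s$ and degree $\theta_{E,s}$.
\end{theorem}

\begin{proof}
Let $0=E_0\subset E_1\subset\cdots\subset E_m=E$ be the Harder--Narasimhan
filtration. Denote the rank and the slope of $E_i/E_{i-1}$ by $n_i$ and $\mu_i$.
Define $t$ by the condition
$$
\rk(E/E_t)\,<\,s\,\leq\,\rk(E/E_{t-1})\, .
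$$
Put $a_i=0$ for $i<t$, put $a_t=s-\rk(E/E_t)$, and put $a_i=n_i$ for $i>t$. Then
$\sum a_i=s$ and $\sum a_i\mu_i=\theta_{E,s}$.

Let $Q_i\subset Q$ be the image of $f^*E_i$. The sheaf $Q_i/Q_{i-1}$ is a
quotient of $f^*(E_i/E_{i-1})$. Let $s_i$ be its rank, and write its degree as
$d(s_i\mu_i+e_i)$. By the first part of Proposition \ref{prop-ss}, we have
$e_i\geq 0$. Since $\sum s_i=s$,
$$
\frac{\deg Q}{d}-\theta_{E,s}\,=\,\sum_{i\neq t}(s_i-a_i)(\mu_i-\mu_t)
+\sum_{i=1}^m e_i\, .
$$
Every term of the first sum is nonnegative, and a nonzero term is at least
$$
\frac{1}{n_in_t}\,\geq\,\frac{1}{n^2}\,\geq\,\frac{1}{n^3-n}\, .
$$
Hence $s_i=a_i$ for all $i$, and $e_t<1/(n^3-n)$.

If $a_t=n_t$, then $E/E_{t-1}$ is the required quotient. Otherwise
$2\leq n_t\leq n$, and Proposition \ref{prop-ss} produces a subbundle of
$E_t/E_{t-1}$ of rank $n_t-a_t$ and slope $\mu_t$. The quotient of $E$ by its
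inverse image in $E_t$ has rank $s$ and degree $\theta_{E,s}$.
\end{proof}

\begin{remark}\label{rem-nef}
{\rm Assume that $k$ has characteristic zero. Let $\xi$ be the tautological class
on the Grassmann bundle $\Gr_s(E)$ of $s$--dimensional quotients, and let $F$ be
the class of a fiber. The nef cone is generated by $F$ and $\xi-\theta_{E,s}F$
\cite[Proposition 4.1]{BPa}. So the class
$$
\xi-\Big(\theta_{E,s}+\frac{1}{n^3-n}\Big)F
$$
is negative on some irreducible curves, and all of these dominate $Y$. Suppose
that $E$ has no quotient bundle of rank $s$ and degree $\theta_{E,s}$, as is the
case when $E$ is stable. By Theorem \ref{thm-gap}, the normalization of any such
curve is a covering of $Y$ with no relatively Ulrich bundle.}
\end{remark}

\section{Curves in a ruled surface}

In this section $E$ is a vector bundle of rank two on $Y$, and
$X\in|\cO(d)\otimes\varphi^*B|$ is an irreducible smooth curve with $d\geq 2$.
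Let
$$
q\,:\, f^*E\,\longrightarrow\, Q\,:=\,\cO(1)|_X
$$
be the tautological quotient. Since $X$ is not a section of $\varphi$, the
restriction of $q$ to $f^*M$ is nonzero for every line subbundle $M\subset E$.
Tensoring $E$ with a line bundle changes neither $\PP(E)$ nor $f$.

\begin{lemma}\label{lem-r1}
If $\mu(T_f)<d/2$, then $E$ is semistable.
\end{lemma}

\begin{proof}
Otherwise $E$ has a quotient line bundle $L$ with $\deg L\leq\mu(E)-1/2$. The
intersection number of $X$ with the corresponding section is $d\deg L+\deg B$,
and it is nonnegative. Now \eqref{e-mu} gives $\mu(T_f)\geq d/2$.
\end{proof}

\begin{lemma}\label{lem-r2}
Assume that $E$ is stable and that $f$ admits a relatively Ulrich bundle. Then
$\mu(T_f)\geq d/6$.
\end{lemma}

\begin{proof}
We have $\theta_{E,1}=\mu(E)$, and $E$ has no quotient line bundle of this
degree. Theorem \ref{thm-gap} gives $\deg Q\geq d\cdot\mu(E)+d/6$. The lemma
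follows from \eqref{e-mu}.
\end{proof}

\begin{lemma}\label{lem-r3}
Assume that $E$ is semistable but not stable, and that $\mu(T_f)<d$. If $f$
admits a relatively Ulrich bundle, then $E\cong L\oplus L$ for a line bundle $L$.
\end{lemma}

\begin{proof}
After tensoring $E$ with a line bundle, there is an exact sequence
\begin{equation}\label{e-ext}
0\,\longrightarrow\,\cO_Y\,\longrightarrow\, E\,\longrightarrow\,\alpha
\,\longrightarrow\, 0
\end{equation}
in which $\alpha$ is a line bundle of degree zero. By \eqref{e-mu}, we have
$\deg Q<d$.

Let $V$ be a relatively Ulrich bundle, and let $G=f_*(V\otimes Q)$. The map $q$
induces a surjection $H\otimes E\to G$. For $v\in H$, let $h_v:E\to G$ be its
restriction to $v\otimes E$. This is the adjoint of
$v\otimes q:f^*E\to V\otimes Q$.

As $q$ is nonzero on $f^*\cO_Y$, the subbundle $H\otimes\cO_Y$ of $H\otimes E$
embeds in $G$. By Lemma \ref{lem-deg}, the cokernel $\tau$ is a torsion sheaf of
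length $r\deg Q<N$. The composition of $h_v$ with the projection to $\tau$
factors through $\alpha$. So we get a linear map
$$
H\,\longrightarrow\,\Hom(\alpha,\tau)\, ,
$$
whose target has dimension less than $N$. Take a nonzero vector $v$ in its
kernel. Then $h_v$ maps $E$ into $H\otimes\cO_Y$, and its restriction to $\cO_Y$
is the constant section $v$. Hence \eqref{e-ext} splits.

Write $E=\cO_Y\oplus\alpha$. Since $q$ is nonzero on $f^*\alpha$, the restriction
of $h_v$ to $\alpha$ is a nonzero homomorphism from $\alpha$ to a trivial bundle.
As $\deg\alpha=0$, we conclude that $\alpha$ is trivial.
\end{proof}

The converse is classical.

\begin{lemma}\label{lem-r4}
If $E\cong L\oplus L$, then $f$ admits a relatively Ulrich line bundle.
\end{lemma}

\begin{proof}
We may assume that $E$ is trivial. Consider the exact sequence
$$
0\,\longrightarrow\,\cO(-1)\otimes\varphi^*B^*\,\longrightarrow\,\cO(d-1)
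\,\longrightarrow\,\cO(d-1)|_X\,\longrightarrow\, 0\, .
$$
All direct images of the first term under $\varphi$ vanish. Therefore
$f_*(\cO(d-1)|_X)=\Sym^{d-1}(E)$, which is trivial.
\end{proof}

Combining these four lemmas, we obtain the following.

\begin{theorem}\label{thm-ruled}
Assume that $\mu(T_f)<d/6$. Then $f$ admits a relatively Ulrich bundle if and
only if $E\cong L\oplus L$ for some line bundle $L$.
\end{theorem}

\begin{remark}
{\rm The bound has the right order in $d$. Assume that $k$ has characteristic
zero and that $Y$ is a double covering of $\PP^1$. Let $M$ be the pullback of
$\cO_{\PP^1}(1)$. Take the $d$--th root of the pullback of a general section of
$\cO_{\PP^1}(d)$. This gives a smooth curve in $\PP(\cO_Y\oplus M)$ with
$T_f=\bigoplus_{j=1}^{d-1}M^{\otimes j}$, so $\mu(T_f)=d$. It has a relatively
Ulrich bundle by \cite[Theorem 1.4]{BPi}.}
\end{remark}

\section{Coverings with positive Tschirnhausen bundle}\label{sec-ex}

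For a line bundle $\alpha$, the two summands of $\cO\oplus\alpha$ define sections
$$
u\,\in\, H^0(\cO(1))\, ,\qquad w\,\in\, H^0(\cO(1)\otimes\varphi^*\alpha^*)
$$
on $\PP(\cO\oplus\alpha)$. A member of $|\cO(d)\otimes\varphi^*B|$ is given by an
equation
\begin{equation}\label{e-X}
\sum_{j=0}^d\sigma_j\, u^{d-j}w^j\,=\,0\, ,\qquad
\sigma_j\,\in\, H^0(B\otimes\alpha^{\otimes j})\, .
\end{equation}
If the $\sigma_j$ have no common zero, then this divisor is finite and flat of
degree $d$ over the base. In that case \eqref{e-T} becomes
\begin{equation}\label{e-Tsplit}
T_f\,=\,\bigoplus_{j=1}^{d-1}B\otimes\alpha^{\otimes j}\, .
\end{equation}

For these divisors the bound of Lemma \ref{lem-r3} can be made to grow with the
genus. In the next lemma $X$ need not be reduced or irreducible.

\begin{lemma}\label{lem-split}
Let $\alpha$, $A$ and $B$ be line bundles on the curve $Y$ with $\deg\alpha=0$
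and $H^0(Y,A\otimes\alpha^*)=0$. Let $f:X\to Y$ be defined by \eqref{e-X}, where
the $\sigma_j$ have no common zero, and $\sigma_0$ and $\sigma_d$ are nonzero. If
$X$ has a vector bundle $V$ of constant rank $r\geq 1$ with $f_*V$ trivial, then
$$
\deg B\,\geq\, d\cdot h^0(Y,A)\, .
$$
\end{lemma}

\begin{proof}
The curve $X$ is a divisor in a smooth surface, and it contains neither of the
sections $u=0$ and $w=0$. So $u$ and $w$ are not zero divisors on $X$. Put
$V_A=V\otimes f^*A$. Multiplication by $w$ embeds $V_A\otimes\cO(-1)$ in
$V_A\otimes f^*\alpha^*$. The direct image of the latter is a direct sum of
copies of $A\otimes\alpha^*$. Hence
$$
H^0(X,V_A\otimes\cO(-1))\,=\,0\, .
$$
Let $D\subset X$ be the zero scheme of $u$. It is isomorphic to the zero scheme
of $\sigma_d$, so it has length $\deg B$. By the above vanishing, $H^0(X,V_A)$
embeds in $H^0(D,V_A|_D)$. These two spaces have dimensions $rd\cdot h^0(Y,A)$
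and $r\deg B$ respectively.
\end{proof}

\subsection{Cyclic coverings}

\begin{proof}[Proof of Theorem \ref{thmC}]
Choose a line bundle $A$ of degree $g-1$ with $h^0(Y,A)=c(Y)$. A general line
bundle of degree $g-1$ has no nonzero section. So there is a line bundle $\alpha$
of degree zero with $H^0(Y,A\otimes\alpha^*)=0$. Let $B$ be a line bundle of
degree $b$. Since $b\geq 2g+1$, both $B$ and $B\otimes\alpha^{\otimes d}$ are very
ample. Choose sections $\sigma_0$ and $\sigma_d$ of them whose divisors are
reduced and disjoint, and define $X$ by
\begin{equation}\label{e-cyc}
\sigma_0u^d+\sigma_dw^d\,=\,0\, .
\end{equation}

As $d$ is invertible in $k$, the projection $f$ is \'etale away from the zeros of
$\sigma_0\sigma_d$. Over each of these zeros there is exactly one point of $X$.
Near it, $X$ has an equation $z^d=t$, where $t$ is a local parameter on $Y$.
Hence $X$ is smooth and irreducible. The $d$--th roots of unity act on $X$ by
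scaling $w$, so $f$ is a cyclic Galois covering. By \eqref{e-Tsplit}, the bundle
$T_f$ is a direct sum of line bundles of degree $b$. Since $b<d\cdot c(Y)$, Lemma
\ref{lem-split} shows that $f$ has no relatively Ulrich bundle.
\end{proof}

\begin{remark}
{\rm If $L_1$ and $L_2$ are line bundles of degree at least $2g+1$, then the map
$H^0(L_1)\otimes H^0(L_2)\to H^0(L_1\otimes L_2)$ is surjective
\cite[Theorem 6]{Mu}. This gives the surjectivity of the multiplication maps for
$T_f$ stated in the introduction.}
\end{remark}

\begin{remark}
{\rm Fix $B$, and take $d>b$. As $\alpha$, $\sigma_0$ and $\sigma_d$ vary, the
curves \eqref{e-cyc} form an irreducible family of coverings of $Y$. By Lemma
\ref{lem-r3} and Lemma \ref{lem-r4}, a member has a relatively Ulrich bundle
exactly when $\alpha$ is trivial. So the existence of such a bundle is not an
open condition, however large $b$ is.}
\end{remark}

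\subsection{Stable Tschirnhausen bundles}

The next examples lie on the ruled surfaces of Mumford's example
\cite[Chapter I, Section 10]{Ha1}.

\begin{proposition}\label{prop-stable}
Assume that $k={\mathbb C}$ and $g\geq 2$. For all integers $b\geq 2g+1$ and
$d>6b$, there is a covering $f$ of degree $d$ which admits no relatively Ulrich
bundle, and for which $T_f$ is stable of slope $b$.
\end{proposition}

\begin{proof}
Let $E$ be the vector bundle given by a homomorphism $\pi_1(Y)\to{\rm SU}(2)$
with dense image. Every $\Sym^j(E)$ comes from an irreducible unitary
representation, so it is stable of degree zero \cite{NS}. Let $B$ be a line
bundle of degree $b$. For every effective divisor $D$ of degree two, the bundle
$\Sym^d(E)\otimes B(-D)$ is stable of slope greater than $2g-2$, so its first
cohomology vanishes. Hence $\cO(d)\otimes\varphi^*B$ is very ample on $\PP(E)$.
A general member $X$ of its linear system is smooth and irreducible. By
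\eqref{e-T}, the bundle $T_f=\Sym^{d-2}(E)\otimes B$ is stable of slope $b$. Now
apply Theorem \ref{thm-ruled}.
\end{proof}

\subsection{Bases of higher dimension}

\begin{theorem}\label{thm-high}
Let $S$ be an irreducible smooth projective variety with a nontrivial torsion
line bundle $\alpha$. Let $B$ be a line bundle such that $B\otimes\alpha^{\otimes
j}$ is very ample for all $j$. Then, for every sufficiently large $d$, there is a
finite surjective morphism $f:X\to S$ of degree $d$, with $X$ smooth and
irreducible, such that
$$
T_f\,=\,\bigoplus_{j=1}^{d-1}B\otimes\alpha^{\otimes j}
$$
and no nonzero vector bundle on $X$ has trivial direct image.
\end{theorem}

\begin{proof}
We have $H^0(S,\alpha^*)=0$. Suppose that $\dim S\geq 2$, and let $D$ be a smooth
hypersurface section of large degree. Then $D$ is connected and
$H^1(S,\alpha^*(-D))=0$ \cite[Chapter III, Corollaries 7.8 and 7.9]{Ha2}. Hence
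$H^0(D,\alpha^*|_D)=0$. Repeating this, we find an irreducible smooth curve
$Y\subset S$ with $H^0(Y,\alpha^*|_Y)=0$. Take any
$$
d\,>\,\max\{\dim S,\ \deg(B|_Y)\}\, .
$$

The line bundle $\cO(d)\otimes\varphi^*B$ on $\PP(\cO_S\oplus\alpha)$ is very
ample, because it is relatively very ample and its direct image is a direct sum
of very ample line bundles. Let $X$ be a general divisor of the form \eqref{e-X}.
It is smooth and irreducible. The sections $\sigma_j$ have no common zero because
$d>\dim S$, and neither $\sigma_0$ nor $\sigma_d$ vanishes identically on $Y$.
So $f:X\to S$ is finite of degree $d$, and $T_f$ is given by \eqref{e-Tsplit}.

Suppose that a nonzero vector bundle $V$ on $X$ has trivial direct image. Direct
image under a finite morphism commutes with base change. So the restriction of
$V$ to $f^{-1}(Y)$ has trivial direct image on $Y$. Lemma \ref{lem-split} with
$A=\cO_Y$ now gives $\deg(B|_Y)\geq d$, which contradicts the choice of $d$.
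\end{proof}

\end{document}
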